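\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\title{Motivic Chern classes and Hirzebruch classes\\ from principalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brasselet, Sch\"urmann and Yokura on
the existence and uniqueness of the motivic Chern class transformation
$mC_*:K_0(var/X)\to G_0(X)\otimes\bb{Z}[y]$, for any variety $X$ over a field
of characteristic zero. Apart from standard facts on coherent sheaves, it uses
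only Hironaka's resolution and principalization theorems and one calculation
with logarithmic forms in the charts of a blow-up. It needs no Hodge theory,
weak factorization or hyperresolutions. The Hirzebruch class transformation
$T_y$ follows by Riemann--Roch, and the same construction gives the lift of
$mC_*$ to algebraic cobordism.
\end{abstract}

\section*{Introduction}

This paper is about characteristic classes of a possibly singular variety $X$
over a field $k$ of characteristic zero. Write $K_0(var/X)$ for the
Grothendieck group of varieties over $X$, and $G_0(X)$ for that of coherent
sheaves. For $k$ embeddable into $\bb{C}$, Brasselet, Sch\"urmann and Yokura
\cite[thm.~2.1, 3.1, 5.1]{BSY1} constructed three transformations
\begin{align*}
T_y&:K_0(var/X)\to H_*(X)\otimes\bb{Q}[y],\\
mC_*&:K_0(var/X)\to G_0(X)\otimes\bb{Z}[y],\\
mC'_*&:K_0(var/X)\to \Omega_*(X)\otimes_{\bb{L}_*}\bb{Z}[y,y^{-1}].
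\end{align*}
The first two are natural for proper maps and the third for projective maps.
On a smooth $X$ they send $[id_X]$ to the Hirzebruch class of $TX$, to
$\sum_p[\Omega^p_X]y^p$, and to the cobordism version of this sum,
respectively. We reprove all three theorems. The main point is the existence
of $mC_*$, for which the following proofs are known.
\begin{itemize}
\item The original proof \cite{BSY1} uses Saito's mixed Hodge modules.
\item A second proof \cite{BSY2} uses the Du Bois complex \cite{DB}.
Guill\'en and Navarro Aznar \cite{GNA} construct this complex without Hodge
theory, by means of cubical hyperresolutions and an extension theorem for
functors with values in a descent category.
\item A third proof, described in \cite{BSY2} as the simplest, combines
Bittner's presentation of $K_0(var/X)$ \cite{Bi} with the blow-up formula for
$\Omega^p$ \cite{Gr,GNA}. That presentation rests on the weak factorization
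theorem \cite{AKMW,W1}. So does the variant with normal crossing
compactifications in \cite{FRW}, which parallels Aluffi's construction of
Chern--Schwartz--MacPherson classes \cite{A}.
\end{itemize}
Each of these needs Hironaka's theorems and a substantial theory built on top
of them. We show that this second layer can be omitted.

Let $f:Y\to X$ be projective with $Y$ smooth, and let $U$ be the complement of
a simple normal crossing divisor $D\subset Y$. We take the formula
\begin{equation}\label{eq:log}
mC_*([U\to X])=\sum_p f_*[\Omega^p_Y(\log D)(-D)]\,y^p \tag{log}
\end{equation}
as a definition. On the blow-up along a smooth center $C$ having normal
crossings with $D$, the sheaves in (\ref{eq:log}) split, locally over $Y$,
into line bundles $\cO(aE)$, with $E$ the exceptional divisor. So their direct
images can be read off. Then we apply principalization twice.
\begin{itemize}
\item For the base ideal of a rational map, all centers lie in the boundary.
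This shows that (\ref{eq:log}) depends only on $U\to X$.
\item For the ideal of a closed subset, the centers not in the boundary remove
that subset from $U$ one smooth piece at a time. This gives additivity.
\end{itemize}
In particular we never attach a complex of forms to a singular variety, and we
do not need Nagata's compactification theorem.

What we contribute is this direct route; its ingredients have the following
precedents. Formula (\ref{eq:log}) is known as a consequence of the existence
of $mC_*$, see \cite{We} and compare \cite[sec.~2]{MS}. The independence of
logarithmic direct images of the choice of $Y$ is also known, see for instance
\cite[thm.~31.1]{MP1} for the dual sheaves on log resolutions. Related blow-up
calculations are in \cite[prop.~31.3]{MP1}, \cite{MP2} and \cite[sec.~6]{KM}.
The closest earlier work is \cite{GNA}. From there we borrow the
``two out of six'' argument, based on Hironaka's form of Chow's lemma, which
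replaces weak factorization in Lemma~\ref{lem:indep} (see (1.2) and (2.3.1) in
the preprint version). The final induction on dimension is of the kind used in
\cite{Bi}.

Sections 1 and 2 state the theorems on $T_y$ and $mC_*$ and make the usual
reductions. The construction is in Section 3, and Section 4 treats cobordism.

\tableofcontents

\section{The Hirzebruch class transformation}

A variety is a reduced separated $k$-scheme of finite type, and locally closed
subsets carry their reduced structure. A morphism to $X$ is projective if it
factors through a closed embedding into $\bb{P}(\cE)$ for a coherent sheaf
$\cE$ on $X$. Such morphisms are stable under composition \cite[5.5.5]{EGA},
and a proper morphism with quasi-projective source is projective.

The group $K_0(var/X)$ has as generators the isomorphism classes of varieties
$V\to X$, with the relations
\begin{equation}\label{eq:add}
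[V\to X]=[Z\to X]+[V\setminus Z\to X]\quad\text{for $Z\subset V$ closed.}
\tag{add}
\end{equation}
Pushdown is composition. We write $H_*(X)$ for the Chow group, or for even
Borel--Moore homology if $k=\bb{C}$. For $X$ smooth with Chern roots
$\alpha_j$ of $TX$, the Hirzebruch class is
\[
\widetilde{td}_{(y)}(TX)=\prod_j\Bigl(
\frac{\alpha_j(1+y)}{1-e^{-\alpha_j(1+y)}}-\alpha_jy\Bigr).
\]
Each factor lies in $\bb{Q}[y][[\alpha_j]]$.

\begin{thm}[Brasselet--Sch\"urmann--Yokura]\label{thm:Ty}
There is exactly one family of homomorphisms
$T_y:K_0(var/X)\to H_*(X)\otimes\bb{Q}[y]$, natural for proper maps, such that
$T_y([id_X])=\widetilde{td}_{(y)}(TX)\cap[X]$ whenever $X$ is smooth and
pure-dimensional.
\end{thm}

For uniqueness we use resolution of singularities \cite{H}, combined with
Chow's lemma \cite[5.6.1]{EGA}:
\begin{enumerate}
\item[RES1:] Every irreducible variety is the target of a proper birational
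morphism from a smooth connected quasi-projective variety.
\end{enumerate}

\begin{lem}\label{lem:gen}
For every irreducible variety $V$ over $X$ there is a projective morphism
$Y\to X$, with $Y$ smooth, connected and quasi-projective, such that $V$ and
$Y$ have dense open subsets which are isomorphic over $X$. The classes of such
morphisms $Y\to X$ generate $K_0(var/X)$.
\end{lem}

\begin{proof}
Embed a dense affine open subset of $V$ into some $\bb{P}^N$, hence into
$\bb{P}^N\times X$, and apply (RES1) to its closure. Then $[V\to X]-[Y\to X]$
is a difference of classes of smaller dimension. The second claim follows by
(\ref{eq:add}) and induction.
\end{proof}

Since $[f:Y\to X]=f_*[id_Y]$, this proves the uniqueness assertions of all
three theorems in this paper.

\section{Reduction to motivic Chern classes}

For $f$ proper, the pushdown on $G_0$ is
$f_*[\mathcal{F}]=\sum_q(-1)^q[R^qf_*\mathcal{F}]$. We extend it linearly
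in $y$.

\begin{thm}[Brasselet--Sch\"urmann--Yokura]\label{thm:mC}
There is exactly one family of homomorphisms
$mC_*:K_0(var/X)\to G_0(X)\otimes\bb{Z}[y]$, natural for proper maps, such that
\[
mC_*([id_X])=\lambda_y(T^*X):=\sum_p[\Omega^p_X]\,y^p
\]
whenever $X$ is smooth and pure-dimensional.
\end{thm}

By Lemma~\ref{lem:gen}, uniqueness still holds if coefficients in
$\bb{Z}[y,y^{-1}]$ are allowed. Existence is proved in the next section. We
first recall how it gives Theorem~\ref{thm:Ty}, by Yokura's twisting argument
as used in \cite[sec.~3]{BSY1}.

The singular Riemann--Roch theorem \cite[thm.~18.3, cor.~18.3.1]{Ful} provides
homomorphisms $td_*:G_0(X)\to H_*(X)\otimes\bb{Q}$, natural for proper maps,
with $td_*[F]=ch(F)\,td(TX)\cap[X]$ for a vector bundle $F$ on a smooth $X$.
Let $td_i$ be the component of dimension $i$. Its $y$-linear extension gives a
natural transformation
\[
td_{(1+y)}:=\sum_i(1+y)^{-i}td_i:\;
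G_0(X)\otimes\bb{Z}[y]\to H_*(X)\otimes\bb{Q}[y,(1+y)^{-1}].
\]

\begin{cor}
The composition $T_y:=td_{(1+y)}\circ mC_*$ has the properties required in
Theorem~\ref{thm:Ty}.
\end{cor}

\begin{proof}
For $X$ smooth of pure dimension $d$ we have
\[
td_*\lambda_y(T^*X)=\prod_{j=1}^d
\frac{\alpha_j(1+ye^{-\alpha_j})}{1-e^{-\alpha_j}}\cap[X].
\]
Multiplying the part of dimension $i$ by $(1+y)^{-i}$ amounts to replacing
each $\alpha_j$ by $\alpha_j(1+y)$ and dividing by $(1+y)^d$. The $j$-th factor
becomes
\[
\frac{\alpha_j(1+ye^{-\alpha_j(1+y)})}{1-e^{-\alpha_j(1+y)}}
=\frac{\alpha_j(1+y)}{1-e^{-\alpha_j(1+y)}}-\alpha_jy,
\]
which gives the normalization. By naturality and Lemma~\ref{lem:gen}, all
values of $T_y$ are then polynomial in $y$.
\end{proof}

\begin{rem}
Setting $y=0$ gives $T_0=td_*\circ mC_0$, with $mC_0$ the constant term of
$mC_*$. For $k=\bb{C}$, let $c_*$ be MacPherson's transformation \cite{M} and
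let $e([f:V\to X])$ be the constructible function $f_!1_V$. Then
$T_{-1}=c_*\circ e$ with rational coefficients, as both send a generator
$f:Y\to X$ to $f_*(c(TY)\cap[Y])$. This is the unification of Todd and Chern
classes in \cite{BSY1}.
\end{rem}

\section{Logarithmic definition of motivic Chern classes}\label{sec:log}

A \emph{pair} $(Y,D)$ consists of a smooth connected variety and a reduced,
possibly empty, simple normal crossing divisor on it. We put
\[
\Omega^p_{Y,D}:=\Omega^p_Y(\log D)(-D),\qquad
\lambda(Y,D):=\sum_p[\Omega^p_{Y,D}]\,y^p\in G_0(Y)\otimes\bb{Z}[y],
\]
and regard $\Omega^p_{Y,D}$ as a sheaf of rational forms. For local (\'etale)
coordinates $x_1,\dots,x_n$ and a set $I$ of indices, write
$x_I=\prod_{j\in I}x_j$ and $dx_I=\bigwedge_{j\in I}dx_j$. If
$D=\{x_S=0\}$, then $\Omega^p_{Y,D}$ has the basis
\begin{equation}\label{eq:basis}
e_I:=x_{I\cup S}\,\frac{dx_I}{x_I}=x_{S\setminus I}\,dx_I,\qquad |I|=p.
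\end{equation}

A smooth connected closed subvariety $C\subsetneq Y$ is an \emph{admissible
center} if near each of its closed points there are coordinates with
\begin{equation}\label{eq:coord}
C=\{x_j=0\text{ for all }j\in R\},\qquad D=\{x_S=0\}.
\end{equation}
Let $\sigma:Y'\to Y$ be the blow-up along $C$, and put $E=\sigma^{-1}(C)$ and
$D'=\sigma^{-1}(D\cup C)$. Then $(Y',D')$ is a pair with
$Y'\setminus D'=Y\setminus(D\cup C)$, called an \emph{admissible blow-up} of
$(Y,D)$. We allow $C$ to be a divisor, in which case $Y'=Y$. If $C\subset D$,
then $R\cap S\neq\emptyset$ at every point of $C$. If $C\not\subset D$, then
$R\cap S=\emptyset$ at every point of $C$, and $(C,D\cap C)$ is a pair.

We need Hironaka's principalization theorem in its usual form with boundary.
It is \cite[Main Theorem II]{H}, applied until the order of the ideal drops to
zero. In the language of \cite{W2} it is the resolution of the marked ideal
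$(Y,\cI,D,1)$.
\begin{enumerate}
\item[RES2:] Let $(Y,D)$ be a pair and $\cI\subset\cO_Y$ a nonzero coherent
ideal. There is a sequence of admissible blow-ups
$(Y_s,D_s)\to\dots\to(Y_0,D_0)=(Y,D)$, with all centers lying over the zero
set $V(\cI)$, such that $\cI\cO_{Y_s}$ is invertible and its zero set is
contained in $D_s$.
\end{enumerate}
Note that then $Y_s\setminus D_s=Y\setminus(D\cup V(\cI))$. Here is the one
calculation of the proof.

\begin{lem}\label{lem:blow}
Let $\sigma:(Y',D')\to(Y,D)$ be an admissible blow-up with center $C$. Then
$R^q\sigma_*\Omega^p_{Y',D'}=0$ for $q>0$, and:
\begin{enumerate}
\item If $C\subset D$, then $\sigma_*\Omega^p_{Y',D'}=\Omega^p_{Y,D}$.
\item If $C\not\subset D$, then restriction of forms gives an exact sequence
\[
0\to\sigma_*\Omega^p_{Y',D'}\to\Omega^p_{Y,D}\to\Omega^p_{C,D\cap C}\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The claims are local on $Y$ and clear away from $C$, so assume
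(\ref{eq:coord}). Put $r=|R|$ and $a_I=|R\cap(I\cup S)|$. We claim that
\begin{equation}\label{eq:split}
\Omega^p_{Y',D'}=\bigoplus_{|I|=p}\cO_{Y'}\bigl((a_I-1)E\bigr)\cdot e_I .
\end{equation}
The chart of $Y'$ indexed by $i\in R$ has coordinates $u_j=x_j/x_i$ for
$j\in R\setminus\{i\}$ and $u_j=x_j$ otherwise. There $E=\{u_i=0\}$ and
$D'=\{u_{S\cup\{i\}}=0\}$. By (\ref{eq:basis}), the forms
$e'_I=u_{I\cup S\cup\{i\}}\,du_I/u_I$ are a basis of $\Omega^p_{Y',D'}$. On
the other hand
\[
u_i^{1-a_I}e_I=u_{I\cup S\cup\{i\}}\,\frac{dx_I}{x_I},
\qquad\text{and}\qquad
\frac{dx_j}{x_j}=\frac{du_j}{u_j}+\frac{du_i}{u_i}
\quad(j\in R\setminus\{i\}).
\]
So $u_i^{1-a_I}e_I$ equals $e'_I$ if $i\in I$, and equals
$e'_I+\sum_{j\in I\cap R}\pm u_j\,e'_{(I\setminus\{j\})\cup\{i\}}$ if
$i\notin I$. This is a unitriangular change of basis, which proves
(\ref{eq:split}).

Now $-1\le a_I-1\le r-1$, and in the range $-1\le a\le r-1$ one has
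\begin{equation}\label{eq:line}
R^q\sigma_*\cO(aE)=0\quad(q>0),\qquad
\sigma_*\cO(aE)=\begin{cases}\cI_C&\text{if }a=-1,\\
\cO_Y&\text{if }a\ge0.\end{cases}
\end{equation}
To recall why, use the sequences
$0\to\cO((a-1)E)\to\cO(aE)\to\cO_E(-a)\to0$. As $E\to C$ is a
$\bb{P}^{r-1}$-bundle, $\cO_E(-a)$ has no higher direct images for $a\le r-1$.
So the vanishing in (\ref{eq:line}) follows by ascending induction from Serre
vanishing for $a\ll0$. Normality of $Y$ gives $\sigma_*\cO_{Y'}=\cO_Y$, hence
$\sigma_*\cO(-E)=\cI_C$. The remaining cases follow from
$\sigma_*\cO_E(-a)=0$ for $1\le a\le r-1$.

Therefore the higher direct images of $\Omega^p_{Y',D'}$ vanish, and
\[
\sigma_*\Omega^p_{Y',D'}=\bigoplus_{a_I>0}\cO_Y\,e_I\;\oplus\;
\bigoplus_{a_I=0}\cI_C\,e_I .
\]
If $C\subset D$, all $a_I$ are positive. Otherwise $a_I=|R\cap I|$. In that
case the $e_I$ with $a_I>0$ restrict to zero on $C$, and the others restrict
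to the basis (\ref{eq:basis}) of $\Omega^p_{C,D\cap C}$.
\end{proof}

Fix the base $X$. A \emph{model} of a variety $U$ over $X$ is a pair $(Y,D)$
together with a projective morphism $f:Y\to X$ and an identification
$U=Y\setminus D$ over $X$. We call $U$ \emph{good} if it has a model. A
\emph{morphism} between models of $U$ is an $X$-morphism which is the identity
on $U$. An example is a composition of admissible blow-ups whose centers lie
in the successive boundaries. We call such a morphism a \emph{tower}. The next
lemma is Hironaka's elimination of indeterminacy.

\begin{lem}\label{lem:dom}
For any two models $Y_1,Y_2$ of $U$ there are a tower $Y_3\to Y_1$ and a
morphism of models $Y_3\to Y_2$.
\end{lem}

\begin{proof}
Embed $Y_2$ as a closed subvariety of $\bb{P}(\cE)$ over $X$. The map
$U\to\bb{P}(\cE)$ is given by a surjection from $f_1^*\cE|_U$ onto a line
bundle, which extends to a line bundle $L$ on the smooth variety $Y_1$. Since
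$f_1^*\cE$ is coherent, the surjection extends to a map $f_1^*\cE\to L$ after
replacing $L$ by $L(ND_1)$ with $N$ large. The image is $\cI\otimes L$ for an
ideal $\cI$ with $V(\cI)\subset D_1$. By (RES2) there is a tower $Y_3\to Y_1$
on which $\cI$ becomes invertible. The resulting invertible quotient of the
pullback of $\cE$ extends $U\to\bb{P}(\cE)$ to $Y_3$. This extension factors
through $Y_2$, because $U$ is dense in the reduced scheme $Y_3$.
\end{proof}

\begin{lem}\label{lem:indep}
Up to isomorphism, the sheaves $R^qf_*\Omega^p_{Y,D}$ do not depend on the
model of $U$. In particular, every good $U$ has a well defined class
\[
m(U):=f_*\lambda(Y,D)\in G_0(X)\otimes\bb{Z}[y].
\]
\end{lem}

\begin{proof}
Let $\pi:Y_2\to Y_1$ be a morphism of models. Then $U$ is dense in
$\pi^{-1}(U)$, and also closed there, being a section of a separated morphism.
So $\pi^{-1}(D_1)=D_2$ as sets. Hence logarithmic forms pull back to
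logarithmic forms, and a local equation of $D_1$ pulls back to a function
vanishing on $D_2$. Pullback of forms thus induces maps
\[
\pi^*:R^qf_{1*}\Omega^p_{Y_1,D_1}\to R^qf_{2*}\Omega^p_{Y_2,D_2},
\]
compatible with composition. For a tower they are isomorphisms, by case 1 of
Lemma~\ref{lem:blow} and the Leray spectral sequence.

For arbitrary $\pi$, take a tower $\tau:Y_3\to Y_1$ and a morphism
$\rho:Y_3\to Y_2$ as in Lemma~\ref{lem:dom}. Then $\pi\rho=\tau$, since this
holds on $U$. So $\rho^*\pi^*$ is an isomorphism, which makes $\pi^*$
injective and $\rho^*$ surjective. But injectivity has now been proved for
\emph{every} morphism of models, in particular for $\rho$. Thus $\rho^*$ is an
isomorphism, and so is $\pi^*$. Finally, any two models are dominated by a
third one, by Lemma~\ref{lem:dom}.
\end{proof}

We now use principalization for the second time.

\begin{lem}\label{lem:cut}
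Let $U$ be good and $U'\subset U$ open and nonempty. Then $U'$ is good, and
there is a chain of open subsets $U=U_0\supset\dots\supset U_s=U'$ such that
each $Z_i=U_i\setminus U_{i+1}$ is good or empty and, with $m(\emptyset)=0$,
\[
m(U)=m(U')+\sum_i m(Z_i).
\]
\end{lem}

\begin{proof}
Take a model $(Y,D)$ of $U$ and apply (RES2) to the ideal of $Y\setminus U'$.
Each $(Y_i,D_i)$ is a model of $U_i:=Y_i\setminus D_i$, and $U_s=U'$. If the
center $C_i$ lies in $D_i$, then $U_{i+1}=U_i$. Otherwise $(C_i,D_i\cap C_i)$
is a model of $Z_i$, and case 2 of Lemma~\ref{lem:blow} gives
$m(U_i)=m(U_{i+1})+m(Z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mC}]
We extend $m$ to a function $\mu$ on isomorphism classes of all varieties over
$X$ which satisfies (\ref{eq:add}). Put $\mu(\emptyset)=0$, and suppose that
such an extension has been found in dimensions less than $d$. By
Lemma~\ref{lem:cut} and additivity in these dimensions,
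\begin{equation}\label{eq:shrink}
m(U)=m(U')+\mu(U\setminus U')
\end{equation}
for $U$ good of dimension $d$ and $U'\subset U$ open and nonempty.

Let $\dim V\le d$. Call an open subset $W\subset V$ \emph{large} if
$\dim(V\setminus W)<d$ and all connected components $W_j$ of $W$ are good of
dimension $d$. Large subsets exist, because every irreducible variety over $X$
has a good open subset by Lemmas~\ref{lem:gen} and \ref{lem:cut}. Define
\[
\mu(V):=\sum_j m(W_j)+\mu(V\setminus W).
\]
By (\ref{eq:shrink}) and additivity in lower dimensions, the right side does
not change when the $W_j$ are replaced by nonempty open subsets. The
intersection of two large subsets arises in this way from each of them, so
$\mu(V)$ is independent of $W$. It has its previous value if $\dim V<d$ (take
$W=\emptyset$), and it equals $m(V)$ if $V$ is good of dimension $d$ (take
$W=V$).

Given a closed subset $Z\subset V$, shrink $W$ so that each $W_j$ is contained
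in $Z$ or disjoint from it. Then $W\cap Z$ is large in $Z$ and $W\setminus Z$
is large in $V\setminus Z$. So $\mu(V)=\mu(Z)+\mu(V\setminus Z)$ follows from
additivity for $Z\setminus W\subset V\setminus W$. This completes the
induction, and $mC_*([V\to X]):=\mu(V)$ defines a homomorphism on
$K_0(var/X)$.

If $f:Y\to X$ is projective with $Y$ smooth and connected, then
$(Y,\emptyset)$ is a model of $Y$, so that
\begin{equation}\label{eq:value}
mC_*([f:Y\to X])=f_*\lambda_y(T^*Y).
\end{equation}
Summing over the components of a smooth $X$ gives the normalization. Lastly,
let $g:X\to X'$ be proper and let $f:Y\to X$ be one of the generators of
Lemma~\ref{lem:gen}. Then $gf$ is projective, as $Y$ is quasi-projective. So
(\ref{eq:value}) gives $mC_*([gf])=g_*mC_*([f])$, which proves naturality.
\end{proof}

\begin{ex}
Over a point, $\bb{A}^n$ has the model $(\bb{P}^n,H)$ with $H$ a hyperplane.
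Here $\Omega^p_{\bb{P}^n,H}$ is a sum of $\binom np$ copies of $\cO(-p-1)$.
Only $p=n$ contributes to (\ref{eq:log}), and we find the expected value
$(-y)^n$.
\end{ex}

\section{The lift to algebraic cobordism}

In this section all smooth varieties are quasi-projective, as in
\cite[sec.~5]{BSY1}. Let $\Omega_*$ be algebraic cobordism and put
\[
B(X):=\Omega_*(X)\otimes_{\bb{L}_*}\bb{Z}[y,y^{-1}],
\]
where the map from the Lazard ring $\bb{L}_*$ classifies the multiplicative
formal group law $u+v-yuv$. These groups have projective pushdowns and Chern
class operators $\tilde c_j$, and a smooth $Y$ has a fundamental class
$[Y]\in B(Y)$. Like \cite{BSY1}, we use the comparison theorem of Levine and
Morel \cite[thm.~1.2.18]{LM}, written here with homological grading:
\begin{enumerate}
\item[COB:] For $Y$ smooth of pure dimension $d$ there is a
$\bb{Z}[y,y^{-1}]$-linear isomorphism
$\omega:B(Y)\to G_0(Y)\otimes\bb{Z}[y,y^{-1}]$ with $\omega[Y]=y^d[\cO_Y]$. It
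commutes with projective pushdown between such varieties and with Chern
classes, where on the target $\tilde c_1(L)$ is multiplication by
$(1-[L^*])y^{-1}$.
\end{enumerate}
For such $Y$ put
\[
\tilde\lambda_y(T^*Y):=\sum_{j=0}^d(-1)^jy^{2j-d}(1+y)^{d-j}\,\tilde c_j(TY).
\]
This is the operator of \cite[sec.~5]{BSY1}, with its coefficients summed by
the binomial theorem. A line bundle $L$ satisfies
$1+y[L^*]=(1+y)-y^2\tilde c_1(L)$, so the splitting principle gives
\begin{equation}\label{eq:omega}
\omega\bigl(\tilde\lambda_y(T^*Y)\cdot[Y]\bigr)=\lambda_y(T^*Y).
\end{equation}

\begin{thm}[Brasselet--Sch\"urmann--Yokura]
There is exactly one family of homomorphisms $mC'_*:K_0(var/X)\to B(X)$,
natural for projective maps, such that
$mC'_*([id_X])=\tilde\lambda_y(T^*X)\cdot[X]$ whenever $X$ is smooth and
pure-dimensional.
\end{thm}

\begin{proof}
Use only models with $Y$ quasi-projective. Lemma~\ref{lem:gen} supplies such
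models, and their blow-ups and centers are again quasi-projective. Put
\[
m'(U):=f_*\,\omega^{-1}\lambda(Y,D)\in B(X).
\]
If $\pi:Y_2\to Y_1$ is a morphism of models, then $\pi$ is projective, so both
are also models of $U$ over the base $Y_1$. Hence
$\pi_*\lambda(Y_2,D_2)=\lambda(Y_1,D_1)$ by Lemma~\ref{lem:indep}. By (COB) the
two models give the same $m'(U)$, and by Lemma~\ref{lem:dom} all models do.

Likewise, case 2 of Lemma~\ref{lem:blow} is an identity on the smooth variety
$Y$, to which we can apply $f_*\omega^{-1}$. So Lemma~\ref{lem:cut} holds for
$m'$. The induction in the proof of Theorem~\ref{thm:mC} used only
Lemmas~\ref{lem:gen} and \ref{lem:cut}. It therefore yields a homomorphism
$mC'_*$ with
\[
mC'_*([f:Y\to X])=f_*\,\omega^{-1}\lambda_y(T^*Y)
\]
for $Y$ smooth and connected and $f$ projective. The normalization follows
from (\ref{eq:omega}), and naturality and uniqueness follow from
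Lemma~\ref{lem:gen}.
\end{proof}

\end{document}
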